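\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\def\K{{\mathbb K}}
\def\Dy{\mbox{\it Dyck}}
\def\D{{\mathcal D}}
\def\mm{{\mathfrak m}}
\def\ot{\otimes}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ini}{In}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{$m$-Dyck paths and a smoothing of the punctual Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

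\begin{abstract}
We define an elementary filtration on the space spanned by $m$-Dyck paths, and prove that the associated graded space is the $m$-th alternating Garsia--Haiman space. The identification is multiplicative in $m$. It shows that the punctual Hilbert scheme of the plane is a flat limit of the smooth toric variety of the Pitman--Stanley polytope. The tautological bundle deforms into a sum of line bundles, whose sections describe the $m$-Tamari order. The Loday--Ronco algebra, and its analogue on $m$-Dyck paths, degenerate to commutative algebras defined on the Garsia--Haiman spaces. Finally, we prove that the Feigin--Loktev deformations of the diagonal coinvariant spaces form an operad, namely the operad of compatible associative products.
\end{abstract}

\maketitle

\section*{Introduction}

The Fuss--Catalan number $d_{m,n}=\frac1{mn+1}\binom{(m+1)n}{n}$ counts $m$-Dyck paths of size $n$. By a theorem of M. Haiman (see \cite{Hai02}), it is also the dimension of the alternating Garsia--Haiman space $G_n^m$, which is the space of sections of ${\mathcal O}(m)$ on the punctual Hilbert scheme $Z_n$. The space $G_n^m$ is bigraded, and its Hilbert series is the $q,t$-Fuss--Catalan number of \cite{GarHai}.

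In \cite{LPR}, D. L\'opez, L.-F. Pr\'eville-Ratelle and M. Ronco used intervals of the $m$-Tamari lattice to turn the span of all $m$-Dyck paths into an algebra $\D_m$, which is free over an operad $\Dy^m$. For $m=1$ it is the algebra of binary trees of J.-L. Loday and M. Ronco (see \cite{LodRon}). The Garsia--Haiman spaces were one of their two motivations, but their construction does not relate $\D_m$ to these spaces.

The purpose of the present work is to provide such a relation. We attach to each path a monomial in the values of a generic power series at equally spaced points, and we let the points collide. Our main result states that the span of these monomials tends to $G_n^m$. The limit respects two kinds of products.

The first one adds the heights of an $m$-Dyck path and an $m'$-Dyck path of the same size. It gives the coordinate ring of a smooth toric variety $X_n$, so we obtain a flat family with general fibre $X_n$ and special fibre $Z_n$. In particular, {\it the punctual Hilbert scheme is smoothable, for every $n$}. The second one concatenates paths of different sizes, and it exhibits $\bigoplus_n G_n^m$ as an associated graded algebra of $\D_m$.

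The number $d_{m,n+1}$ appears a second time in the theory, as the dimension of $(U^{\ot n}\ot DR_n)^{S_n}$, where $DR_n$ is the whole diagonal coinvariant space and $\dim U=m+1$. We show that this coincidence also comes from an operad, which has the same basis of trees as $\Dy^m$.

Let us point out the closest earlier work. B. Feigin and S. Loktev (see \cite{FeiLok}) deformed the diagonal coinvariants by replacing $\K[x,y]$ with the algebra defined by $YX-XY=X$, and obtained bases indexed by parking functions. I. Gordon (see \cite{Gor}) and I. Cherednik (see \cite{Che}) obtained filtered deformations from Cherednik algebras. We take the relation $YX-XY=X$ from \cite{FeiLok}. Our contribution is to apply it to the Pl\"ucker coordinates of $Z_n$, so that the variety itself is deformed, together with the products of paths. The polytope of $X_n$ is due to J. Pitman and R. Stanley (see \cite{PitSta}). The operad of two compatible associative products was studied by H. Strohmayer (see \cite{Str}) and by V. Dotsenko (see \cite{Dot}), who found its Catalan dimensions and a monomial basis.

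All our results concern two sets of variables. They do not decide the conjecture of \cite{BerPre} on three sets of variables and $m$-Tamari intervals, which is the deepest question behind \cite{LPR}. They use Haiman's theorem, and do not give a new proof of it.
\medskip

{\it Contents}

In Section 1 we build a graded ring out of Dyck paths, and in Section 2 we recall the facts on Garsia--Haiman spaces that we need. The filtration is introduced in Section 3, where we identify the associated graded ring. Section 4 contains the smoothing of $Z_n$. In Section 5 we relate these constructions to the $m$-Tamari lattice and to the products of $\D_m$. The operad structure on diagonal coinvariants is described in the last section.

\section*{Preliminaries}

The ground field is $\K={\mathbb C}$, and $\K[S]$ is the vector space with basis a set $S$. Given subspaces $V$ and $W$ of a commutative ring, $VW$ is the span of the products $vw$. We use the standard dictionary between lattice polytopes and line bundles on toric varieties (see \cite{Ful}).

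\section{The ring of $m$-Dyck paths}

\begin{definition}
An {\it $m$-Dyck path of size $n$} is a path from $(0,0)$ to $(2mn,0)$, made of $n$ up steps $(m,m)$ and $mn$ down steps $(1,-1)$, which stays in the upper half-plane. We write $\Dy_n^m$ for the set of these paths.
\end{definition}

Let $a_k(P)$ be the height at which the $k$-th up step of $P$ starts. The map $P\mapsto(a_1,\dots,a_n)$ identifies $\Dy_n^m$ with the set of integer sequences such that
$$a_1=0\qquad{\rm and}\qquad 0\leq a_{k+1}\leq a_k+m,\quad {\rm for}\ 1\leq k<n.$$
We use this description for $m=0$, too. The {\it area} of $P$ is $a_1+\dots+a_n$.

\begin{notation}
We identify $P$ with the monomial $s^P:=s_2^{a_2}\cdots s_n^{a_n}$, and $\K[\Dy_n^m]$ with the subspace $R_n^m$ of $\K[s_2,\dots,s_n]$ spanned by these monomials. So, the area becomes the degree. For $1\leq k\leq l\leq n$, let $V_{k,l}$ be the span of
$$1,\quad s_{k+1},\quad s_{k+1}s_{k+2},\quad\dots,\quad s_{k+1}\cdots s_l.$$
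\end{notation}

\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item We have $R_n^mR_n^{m'}=R_n^{m+m'}$, for $m,m'\geq0$.
\item We have $V_{1,n}V_{2,n}\cdots V_{n,n}\subseteq R_n^1$.
\item The graded ring $R_n:=\bigoplus_{m\geq0}R_n^m$ defines a smooth projective toric variety $X_n:=\Proj R_n$, of dimension $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Adding the inequalities gives one inclusion. Conversely, the sequence $(a_k)$ of an $m$-Dyck path is the sum of the $m$ sequences $(\lfloor (a_k+r)/m\rfloor)$, for $0\leq r<m$, and each of them belongs to $\Dy_n^1$.

$(2)$ In a product $\prod_k s_{k+1}\cdots s_{f(k)}$, the exponent of $s_i$ is the number of $k$ such that $k<i\leq f(k)$. This number vanishes for $i=1$, and it increases by at most one from $i$ to $i+1$.

$(3)$ The paths of $\Dy_n^m$ are the lattice points of the $m$-th dilate of the polytope given by $a_1=0$ and $0\leq a_{k+1}\leq a_k+1$. The two inequalities of index $k$ are never tight at the same point, so at a vertex exactly one of them is tight for each $k$. The corresponding normal vectors form a triangular matrix with diagonal entries $\pm1$. Hence the polytope is a smooth lattice polytope.
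\end{proof}

Up to a unimodular change of coordinates, this polytope is the one studied in \cite{PitSta}.

\section{Garsia--Haiman spaces}

The group $S_n$ acts on $\K[x_1,y_1,\dots,x_n,y_n]$ by permuting the pairs $(x_i,y_i)$. The space $A_n$ of alternating polynomials is spanned by the determinants
$$\Delta_D:=\det\bigl(x_k^{p_l}y_k^{q_l}\bigr)_{1\leq k,l\leq n},\qquad D=((p_1,q_1),\dots,(p_n,q_n)).$$
Let $A_n^0$ be the ring of invariants, let $\mm$ be its ideal of polynomials without constant term, and let $A_n^m$ be the span of the products of $m$ elements of $A_n$.

\begin{definition}
The {\it $m$-th alternating Garsia--Haiman space} is $G_n^m:=A_n^m/\mm A_n^m$. It is bigraded by the degrees in $x$ and in $y$, and $G_n:=\bigoplus_{m\geq 0} G_n^m$ is a ring.
\end{definition}

The {\it punctual Hilbert scheme} $Z_n$ is the reduced scheme of ideals $I\subset\K[x,y]$ of codimension $n$ supported at the origin. It carries the tautological bundle $B$, with fibres $\K[x,y]/I$, and the line bundle ${\mathcal O}(1):=\Lambda^nB$.

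\begin{theorem}[\cite{Bri}, \cite{GarHai}, \cite{Hai98}, \cite{Hai02}]\label{thm:known}
\begin{enumerate}
\item The variety $Z_n$ is irreducible, and the ideals $(x^n,\ y-c_1x-\dots-c_{n-1}x^{n-1})$ form a dense open subset.
\item Sending $\Delta_D$ to $x^{p_1}y^{q_1}\wedge\dots\wedge x^{p_n}y^{q_n}$ defines a ring isomorphism from $G_n$ onto $\bigoplus_mH^0(Z_n,{\mathcal O}(m))$.
\item The Hilbert series of $G_n^m$ is the $q,t$-Fuss--Catalan number $C_n^{(m)}(q,t)$. In particular, $\dim G_n^m=d_{m,n}$.
\item We have $H^i(Z_n,B^{\ot l})=0$, for $i>0$ and $l\geq0$.
\end{enumerate}
\end{theorem}

\begin{notation}
Let $c_1,c_2,\dots$ be indeterminates, where $c_k$ has {\it degree} $1$ and {\it weight} $k-1$. We put
$$\phi(x):=\sum_{k\geq1}c_kx^{k-1},\qquad \psi(x):=x\phi(x),\qquad \delta(x_1,\dots,x_n):=\prod_{i<j}(x_j-x_i).$$
For $F\in A_n^m$, the series $F(x_1,\psi(x_1),\dots,x_n,\psi(x_n))$ is divisible by $\delta^m$. We denote by $\rho(F)$ the constant term of the quotient.
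\end{notation}

\begin{lemma}\label{lem:rho}
The map $\rho$ is multiplicative, and it induces an injection of each $G_n^m$ into $\K[c_1,\dots,c_{n-1}]$. It sends an element of bidegree $(i,j)$ to a polynomial of degree $j$ and weight $m\binom n2-i-j$.
\end{lemma}

\begin{proof}
Multiplicativity and the formula for the degrees follow from the definition. For power series $g_1,\dots,g_n$, the constant term of $\det(g_l(x_k))/\delta$ is the determinant of the coefficients of $1,x,\dots,x^{n-1}$ in the $g_l$. So $\rho(\Delta_D)$ is the section associated to $\Delta_D$, restricted to the open set of Theorem \ref{thm:known}(1) and divided by $1\wedge x\wedge\dots\wedge x^{n-1}$. As $Z_n$ is reduced and this open set is dense, Theorem \ref{thm:known}(2) gives the injectivity.
\end{proof}

\section{A filtration on $m$-Dyck paths}

For any integer $r$, let $\ev_r$ be the ring homomorphism from $\K[s_2,\dots,s_n]$ to $\K[c_1,c_2,\dots][[\hbar]]$ given by
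$$\ev_r(s_j):=\phi((j+r)\hbar).$$

\begin{lemma}\label{lem:in}
For $f\neq0$, there exist an integer $\ord(f)\geq0$ and a non-zero polynomial $\ini(f)\in\K[c_1,\dots,c_{n-1}]$ of weight $\ord(f)$, both independent of $r$, such that
$$\ev_r(f)=\hbar^{\ord(f)}\bigl(\ini(f)+O(\hbar)\bigr).$$
We have $\ini(fg)=\ini(f)\ini(g)$. If $f$ is homogeneous, then $\ini(f)$ has the same degree as $f$.
\end{lemma}

\begin{proof}
The finite differences
$$w_k:=\frac1{(k-1)!}\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}s_{j+2},\qquad 1\leq k\leq n-1,$$
form a basis of the linear forms in $s_2,\dots,s_n$. For every $r$, they satisfy $\ev_r(w_k)=\hbar^{k-1}(c_k+O(\hbar))$. Write $f=F(w_1,\dots,w_{n-1})$. The component of lowest weight of $F(c_1,\dots,c_{n-1})$ is the required polynomial $\ini(f)$, and the other assertions follow.
\end{proof}

\begin{definition}
Let $V$ be a finite dimensional space of polynomials in $s_2,\dots,s_n$. The subspaces $F^dV:=\{f\in V\mid f=0\ {\rm or}\ \ord(f)\geq d\}$ form a decreasing filtration of $V$. We denote by $\ini(V)$ the span of the polynomials $\ini(f)$, for $0\neq f\in V$.
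\end{definition}

The coefficient of $\hbar^d$ in $\ev_r$ identifies $F^dV/F^{d+1}V$ with the component of weight $d$ of $\ini(V)$. Therefore $\gr V\cong\ini(V)$, and $\dim\ini(V)=\dim V$.

We now deform the determinants $\Delta_D$, by letting $y$ act as the difference operator $g(x)\mapsto\psi(x)g(x+\hbar)$. The result of applying $x^py^q$ to the function $1$ is
$$g_{p,q}(x):=x^p\,\psi(x)\,\psi(x+\hbar)\cdots\psi(x+(q-1)\hbar).$$

\begin{notation}\label{not:minors}
For $1\leq k\leq n$, let $t_k:=(k-n)\hbar$. We define
$$\widetilde\Delta_D:=\frac{\det\bigl(g_{p_l,q_l}(t_k)\bigr)_{1\leq k,l\leq n}}{\delta(t_1,\dots,t_n)}.$$
\end{notation}

\begin{proposition}\label{prop:minors}
For any $D$, we have that:
\begin{enumerate}
\item $\widetilde\Delta_D=\rho(\Delta_D)+O(\hbar)$,
\item $\widetilde\Delta_D=\hbar^{e}\ev_{-n-1}(f_D)$, for some integer $e$ and some $f_D\in R_n^1$.
\end{enumerate}
\end{proposition}

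\begin{proof}
$(1)$ The quotient $\det(g_{p_l,q_l}(x_k))/\delta$ is a power series in $x_1,\dots,x_n$ and $\hbar$. As $g_{p,q}$ reduces to $x^p\psi(x)^q$ for $\hbar=0$, its constant term is $\rho(\Delta_D)$. The substitution $x_k=t_k$ does not change the constant term.

$(2)$ For $k+j<n$ we have $\psi(t_k+j\hbar)=(k+j-n)\,\hbar\,\ev_{-n-1}(s_{k+j+1})$, while $\psi(t_k+j\hbar)=0$ for $k+j=n$. So, $g_{p,q}(t_k)$ vanishes when $k+q>n$. Otherwise,
\begin{equation}\label{eq:entry}
g_{p,q}(t_k)=\hbar^{p+q}\,(k-n)^p\,\Bigl(\prod_{j=0}^{q-1}(k+j-n)\Bigr)\,\ev_{-n-1}(s_{k+1}\cdots s_{k+q}).
\end{equation}
After removing the factor $\hbar^{p_l+q_l}$ from the $l$-th column, all the entries of the $k$-th row come from $V_{k,n}$. The denominator is a non-zero multiple of $\hbar^{\binom n2}$, and the result follows from Lemma \ref{lem:ring}(2).
\end{proof}

\begin{theorem}\label{thm:main}
For all $n\geq1$ and $m\geq0$, we have
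$$\ini\bigl(\K[\Dy_n^m]\bigr)=\rho(G_n^m).$$
These equalities define an isomorphism of rings $\gr R_n\cong G_n$.
\end{theorem}

\begin{proof}
If $\rho(\Delta_D)\neq0$, then Proposition \ref{prop:minors} shows that $\rho(\Delta_D)=\ini(f_D)$. The space $\rho(G_n^m)$ is spanned by the products of $m$ such polynomials. By Lemma \ref{lem:in}, each product equals $\ini(f_{D_1}\cdots f_{D_m})$, where $f_{D_1}\cdots f_{D_m}\in R_n^m$. Therefore $\rho(G_n^m)\subseteq\ini(R_n^m)$.

The space on the right has dimension $\vert\Dy_n^m\vert=d_{m,n}$. By Theorem \ref{thm:known}(3) and Lemma \ref{lem:rho}, so does the space on the left, and they are equal. Both $\ini$ and $\rho$ are multiplicative, which gives the last assertion.
\end{proof}

\begin{corollary}
Let $R_{n,j}^m$ be the span of the $m$-Dyck paths of size $n$ and area $j$. We have
$$C_n^{(m)}(q,t)=\sum_{j,d}\dim\bigl(F^dR_{n,j}^m/F^{d+1}R_{n,j}^m\bigr)\ q^{m\binom n2-j-d}\,t^j.$$
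\end{corollary}

\begin{example}
$(1)$ The paths of $\Dy_3^1$ are $1$, $s_2$, $s_3$, $s_2s_3$ and $s_2s_3^2$. As $\ini(s_3-s_2)=c_2$, the space $\ini(R_3^1)$ has basis $1,c_1,c_2,c_1^2,c_1^3$. We get $C_3^{(1)}=q^3+q^2t+qt+qt^2+t^3$.

$(2)$ The three paths of area $2$ in $\Dy_4^1$ give
$$\ini(s_2s_3-2s_2s_4+s_3s_4)=2(c_2^2-c_1c_3).$$
This is $2\rho(\Delta_D)$, where $D$ lists the exponents of $1,x,y,xy$.
\end{example}

\section{Smoothing the punctual Hilbert scheme}

In this section we put $c_k=0$ for $k\geq n$, so that $\psi$ is a polynomial. Let $E$ be the span of the monomials $x^py^q$ with $0\leq p,q<n$, and let ${\rm Gr}$ be the Grassmannian of $n$-dimensional quotients of $E$. Every ideal of $Z_n$ contains $x^n$ and $y^n$. So, $Z_n$ is a closed subvariety of ${\rm Gr}$, and $B$ is the restriction of the universal quotient bundle ${\mathcal Q}$.

For each value of $(\hbar,c_1,\dots,c_{n-1})$, consider the linear map
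$$E\longrightarrow \K[x]\Big/\Bigl(\prod_{k=1}^n(x-t_k)\Bigr),\qquad x^py^q\mapsto g_{p,q}(x).$$
It sends $x^p$ to $x^p$, so it is onto. In the basis $1,x,\dots,x^{n-1}$ of the target, its maximal minors are the polynomials $\widetilde\Delta_D$.

\begin{definition}
The variety ${\mathcal X}_n\subset{\mathbb A}^1\times{\rm Gr}$ is the closure of the set of pairs formed by $\hbar$ and one of the quotients above.
\end{definition}

\begin{theorem}\label{thm:smoothing}
The projection ${\mathcal X}_n\rightarrow{\mathbb A}^1$ is flat and projective, and it satisfies that:
\begin{enumerate}
\item its scheme-theoretic fibre at $0$ is $Z_n$,
\item every other fibre is isomorphic to the smooth toric variety $X_n$,
\item on these fibres, ${\mathcal Q}$ is a sum $L_1\oplus\dots\oplus L_n$ of globally generated toric line bundles, with $H^0(X_n,L_k)=V_{k,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
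Let ${\mathcal R}^m$ be the $\K[\hbar]$-submodule of $\K[\hbar,c_1,\dots,c_{n-1}]$ spanned by the products of $m$ maximal minors, so that ${\mathcal X}_n=\Proj\bigoplus_m{\mathcal R}^m$. Each ${\mathcal R}^m$ is finitely generated and torsion free, hence free. This proves flatness.

After inverting $\hbar$, the values $\ev_{-n-1}(s_2),\dots,\ev_{-n-1}(s_n)$ form a basis of the linear forms in $c_1,\dots,c_{n-1}$, by interpolation. We identify them with $s_2,\dots,s_n$. By Proposition \ref{prop:minors}(2),
$${\mathcal R}^m[\hbar^{-1}]=\K[\hbar^{\pm1}]\ot S^m,$$
where $S^m\subseteq R_n^m$ is spanned by the products of $m$ of the corresponding elements $f_D$.

On the other hand, $\rho(\Delta_D)=0$ whenever some exponent of $D$ is at least $n$. So, by Proposition \ref{prop:minors}(1), setting $\hbar=0$ maps ${\mathcal R}^m/\hbar{\mathcal R}^m$ onto $\rho(G_n^m)$. We get
$$d_{m,n}\ \geq\ \dim S^m\ =\ \dim\bigl({\mathcal R}^m/\hbar{\mathcal R}^m\bigr)\ \geq\ \dim\rho(G_n^m)\ =\ d_{m,n}.$$
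Hence $S^m=R_n^m$ and ${\mathcal R}^m/\hbar{\mathcal R}^m\cong G_n^m$, compatibly with products. This proves $(1)$ and $(2)$.

To prove $(3)$, fix $\hbar\neq0$, and let $\lambda_1,\dots,\lambda_n$ be the Lagrange polynomials of the points $t_1,\dots,t_n$. Then $E$ is the direct sum of the spaces $E_k$ spanned by $\lambda_k(x)y^q$, for $0\leq q<n$. The image of $\lambda_k(x)y^q$ in the quotient is $g_{0,q}(t_k)\lambda_k(x)$. So, the fibre lies in the closed subvariety $\prod_k{\mathbb P}(E_k)$ of ${\rm Gr}$, on which ${\mathcal Q}$ is the sum of the $n$ universal line bundles. By \eqref{eq:entry}, the $k$-th projection is given on the torus by
$$[\,1:s_{k+1}:\dots:s_{k+1}\cdots s_n:0:\dots:0\,],$$
up to non-zero constant factors. The polytope of $L_k$ is therefore the unimodular simplex whose vertices are the exponents of these monomials, which ends the proof.
\end{proof}

\begin{example}
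For $n=3$, the variety $X_3$ is the smooth cubic scroll in ${\mathbb P}^4$, and $Z_3$ is the cone over a twisted cubic. We recover the classical degeneration of the first one to the second.
\end{example}

For a sequence $\nu=(\nu_1,\dots,\nu_n)$ of non-negative integers, let $d_\nu$ be the number of sequences $\mu$ of non-negative integers such that $\mu_1+\dots+\mu_k\leq\nu_1+\dots+\nu_k$ for all $k$, with equality for $k=n$. These are the lattice paths bounded by $\nu$, and $d_{(m,\dots,m)}=d_{m,n}$.

\begin{corollary}
For any partition $\lambda$, the Schur functor $S_\lambda$ satisfies
$$\dim H^0(Z_n,S_\lambda B)=\sum_{\nu}K_{\lambda\nu}\,d_\nu,$$
where $K_{\lambda\nu}$ is the number of semistandard tableaux of shape $\lambda$ and content $\nu$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:known}(4) and flatness, the left hand side is the Euler characteristic of $S_\lambda(L_1\oplus\dots\oplus L_n)$ on $X_n$. This bundle is the sum of $K_{\lambda\nu}$ copies of each $L_1^{\nu_1}\ot\dots\ot L_n^{\nu_n}$. A globally generated toric line bundle has no higher cohomology, and its sections are counted by the lattice points of its polytope.

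In homogeneous coordinates such that $s_k=z_k/z_{k-1}$, the polytope of $L_k$ is a translate of the simplex with vertices $e_k,\dots,e_n$. The Minkowski sum of these simplices with multiplicities $\nu_k$ is defined by the inequalities above (see \cite{PitSta}).
\end{proof}

\section{Connection with the $m$-Tamari lattice and the algebra $\D_m$}

A covering relation of the $m$-Tamari lattice exchanges a down step with the shortest translated Dyck path which starts right after it. It strictly increases the area.

As in \cite{LPR}, the {\it level} of a down step is the number of up steps which precede it, and its {\it color} is the rank of the up step facing it on the left. Each color appears $m$ times.

\begin{notation}
For $1\leq k\leq n$ and $1\leq j\leq m$, let $\ell_{k,j}(P)$ be the level of the $j$-th down step of color $k$. Setting $a_{n+1}:=0$, it is the least $l\geq k$ such that $a_{l+1}\leq a_k+m-j$.
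\end{notation}

Cut every up step into $m$ unit steps. The excursion which ends with the $j$-th down step of color $k$ then contains $j+m(\ell_{k,j}-k)$ unit up steps. So, the description of the order by lengths of excursions (see \cite[Section 2]{BFP}) reads
\begin{equation}\label{eq:tamari}
P'\leq P\quad{\rm if,\ and\ only\ if,}\quad \ell_{k,j}(P')\leq\ell_{k,j}(P)\ {\rm for\ all}\ k,j.
\end{equation}

The line bundle ${\mathcal O}(m)$ on $X_n$ is the product of $m$ copies of each $L_k$. The subspace $V_{k,l}$ of $H^0(X_n,L_k)$ consists of the sections which come from polynomials of degree at most $l-k$ in $y$. These flags determine the $m$-Tamari order.

\begin{proposition}
For any $P\in\Dy_n^m$, the product $\prod_{k,j}V_{k,\ell_{k,j}(P)}$ is the span of the paths $P'\leq P$.
\end{proposition}

\begin{proof}
The height $a_i(P')$ is the number of down steps of $P'$ of color less than $i$ and level at least $i$. So, $s^{P'}=\prod_{k,j}s_{k+1}\cdots s_{\ell_{k,j}(P')}$, and \eqref{eq:tamari} gives one inclusion.

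Conversely, choose integers $k\leq f(k,j)\leq\ell_{k,j}(P)$. By Lemma \ref{lem:ring}, the monomial $\prod_{k,j}s_{k+1}\cdots s_{f(k,j)}$ is a path $P'$. Its height $a'_i$ is the number of pairs $(k',j')$ such that $k'<i\leq f(k',j')$.

Fix $(k,j)$ and put $l:=\ell_{k,j}(P)$. For $k<k'\leq l$ we have $a_{k'}>a_k+m-j\geq a_{l+1}$, so $f(k',j')\leq\ell_{k',j'}(P)\leq l$ for all $j'$. The same bound holds for $k'=k$ and $j'\leq j$. Therefore a pair counted by $a'_{l+1}$ either has $k'<k$, and is counted by $a'_k$, or has $k'=k$ and $j'>j$. We get $a'_{l+1}\leq a'_k+m-j$, so $\ell_{k,j}(P')\leq l$. By \eqref{eq:tamari}, $P'\leq P$.
\end{proof}

Let us turn to the products of \cite{LPR}. For $P\in\Dy_{n_1}^m$, $Q\in\Dy_{n_2}^m$ and $0\leq j\leq a_{n_1}(P)+m$, the {\it concatenation} $P\times_jQ$ is the path with heights
$$(a_1(P),\dots,a_{n_1}(P),\ a_1(Q)+j,\dots,a_{n_2}(Q)+j).$$
For $0\leq j\leq m$ it is always defined, and we extend it bilinearly. These $m+1$ operations are the generators of S. Giraudo's Fuss--Catalan operad (see \cite{Gir}).

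The space $\D_m=\bigoplus_{n\geq1}\K[\Dy_n^m]$ carries products $*_0,\dots,*_m$, whose sum $*$ is associative. By \cite[Section 4]{LPR}, the element $P*_iQ$ is the sum of the paths in an $m$-Tamari interval with least element $P\times_{\gamma_i}Q$. Here $\gamma_i$ is the length of the shortest final segment of the last descent of $P$ which contains $i$ steps of the same color. In particular, $\gamma_0=0$, $\gamma_1=1$ and $\gamma_i\geq i$.

\begin{definition}
For $0\neq f\in\K[\Dy_n^m]$, let $f_{\min}$ be its non-zero component of least area. We put $\Ini(f):=\ini(f_{\min})$. The degree and the weight of $\Ini(f)$, ordered lexicographically, define a decreasing filtration of $\D_m$.
\end{definition}

\begin{theorem}\label{thm:products}
Let $f\in\K[\Dy_{n_1}^m]$ and $g\in\K[\Dy_{n_2}^m]$ be non-zero, with $m\geq 1$. We have that:
\begin{enumerate}
\item $\ini(f\times_jg)=c_1^{jn_2}\ini(f)\ini(g)$, for $0\leq j\leq m$,
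\item $\Ini(f*g)=\Ini(f*_0g)=\Ini(f)\Ini(g)$,
\item $\Ini(f*_1g)=c_1^{n_2}\Ini(f)\Ini(g)$.
\end{enumerate}
So, the associated graded algebra of $(\D_m,*)$ is $\bigoplus_{n\geq1}G_n^m$, with the product induced through $\rho$ by the product of polynomials. It is commutative and has no zero divisors.
\end{theorem}

\begin{proof}
As a polynomial,
$$f\times_jg=f(s_2,\dots,s_{n_1})\ g(s_{n_1+2},\dots,s_{n_1+n_2})\ (s_{n_1+1}\cdots s_{n_1+n_2})^j.$$
By Lemma \ref{lem:in}, shifting the indices does not change $\ini(g)$, and $\ini(s_i)=c_1$ for all $i$. This proves $(1)$.

The least element of an interval is its only path of least area. So, for $i=0,1$, we have $(f*_ig)_{\min}=f_{\min}\times_ig_{\min}$, which is non-zero by $(1)$. For $i\geq1$, all the paths in $f*_ig$ have larger area than $f_{\min}\times_0g_{\min}$, hence $(f*g)_{\min}=(f*_0g)_{\min}$. This proves $(2)$ and $(3)$. The last assertion follows from $(2)$ and Theorem \ref{thm:main}.
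\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{thm:products} describes the leading terms of both dendriform products of the Loday--Ronco algebra. For $i\geq2$ the integer $\gamma_i$ depends on $P$, and we do not obtain a similar formula for $*_i$.
\end{remark}

\section{An operad on diagonal coinvariants}

Let $DR_n$ be the quotient of $\K[x_1,y_1,\dots,x_n,y_n]$ by the ideal generated by $\mm$, and let $U$ be a vector space with basis $u_0,\dots,u_m$. We write $\xi_k^u$ for the vector $u\ot e_k$ of $U\ot\K^n$.

\begin{definition}
For $n\geq0$, the space ${\mathcal V}_U(n+1)\subset\Lambda^n(U\ot\K^{n+1})$ is spanned by the products $\xi_{k_1}^{v_1}\wedge\dots\wedge\xi_{k_n}^{v_n}$ such that at least $k$ of the lower indices are at most $k$, for each $1\leq k\leq n$.
\end{definition}

The index $n+1$ never occurs in such a product. The algebra ${\mathcal W}:=\K\langle X,Y\rangle/(YX-XY-X)$ acts by $Xe_k=e_{k-1}$ and $Ye_k=-ke_k$, where $e_0=0$. So, the Lie algebra $\mathfrak{gl}(U)\ot{\mathcal W}$ acts on the exterior powers above.

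\begin{theorem}[{\cite[Section 1]{FeiLok}}]\label{thm:FL}
The space ${\mathcal V}_U(n+1)$ is the submodule generated by $\xi_1^{u_0}\wedge\dots\wedge\xi_n^{u_0}$. For the filtration by the degree in $Y$, the associated graded module is the local Weyl module of $\mathfrak{gl}(U)\ot\K[x,y]$ of highest weight $(n,0,\dots,0)$. As a $\mathfrak{gl}(U)$-module, it is isomorphic to $(U^{\ot n}\ot DR_n)^{S_n}$.
\end{theorem}

For $f\in{\mathcal V}_U(a)$, $g\in{\mathcal V}_U(b)$ and $1\leq i\leq a$, we define
\begin{multline*}
f\circ_ig:=(-1)^{(b-1)(a-i)}\,f(\xi_1,\dots,\xi_{i-1},\ \xi_i+\dots+\xi_{i+b-1},\ \xi_{i+b},\dots,\xi_{a+b-1})\\
\wedge\ g(\xi_i,\dots,\xi_{i+b-1}),
\end{multline*}
where the substitutions do not affect the upper indices. This is the Leibniz rule for a family of anticommuting differentials, as in the usual construction of derived products.

\begin{lemma}
The compositions $\circ_i$ make ${\mathcal V}_U$ a non-symmetric operad.
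\end{lemma}

\begin{proof}
Let us count the lower indices at most $k$ in a term of $f\circ_ig$, for $k\leq a+b-2$.
\begin{enumerate}
\item For $k<i$, the factor $f$ gives at least $k$ of them.
\item For $i\leq k<i+b-1$, the factors give at least $i-1$ and $k-i+1$.
\item For $k\geq i+b-1$, the factors give at least $k-b+1$ and $b-1$.
\end{enumerate}
So, $f\circ_ig$ belongs to ${\mathcal V}_U(a+b-1)$.

The substitutions are associative and $1\in{\mathcal V}_U(1)$ is a unit, so only the signs have to be checked. Let $h$ have arity $c$. Both $(f\circ_ig)\circ_{i+j-1}h$ and $f\circ_i(g\circ_jh)$ carry the sign of exponent $(b+c-2)(a-i)+(c-1)(b-j)$. For $i<k$, the exponents for $(f\circ_ig)\circ_{k+b-1}h$ and $(f\circ_kh)\circ_ig$ differ by $(b-1)(c-1)$, which accounts for the exchange of $g$ and $h$ in the exterior product.
\end{proof}

\begin{definition}
The operad ${\mathcal C}_U$ of {\it compatible associative products} is generated by binary operations $\cdot_u$, depending linearly on $u\in U$, subject to the condition that each $\cdot_u$ is associative. Equivalently,
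\begin{equation}\label{eq:compatible}
(x\cdot_uy)\cdot_vz+(x\cdot_vy)\cdot_uz=x\cdot_u(y\cdot_vz)+x\cdot_v(y\cdot_uz),\qquad{\rm for}\ u,v\in U.
\end{equation}
\end{definition}

Let ${\mathcal B}_n^m$ be the set of planar binary trees with $n$ leaves and internal vertices colored by $0,\dots,m$, such that an internal vertex which is a left child has a larger color than its parent. These trees form the basis of $\Dy^m$ used in \cite[Section 5]{LPR}.

\begin{theorem}\label{thm:operad}
Sending $\cdot_u$ to $\xi_1^u$ defines an isomorphism of operads ${\mathcal C}_U\rightarrow{\mathcal V}_U$. The trees of ${\mathcal B}_n^m$ form a basis of the component of arity $n$.
\end{theorem}

\begin{proof}
We have
$$\xi_1^u\circ_1\xi_1^u=-(\xi_1^u+\xi_2^u)\wedge\xi_1^u=\xi_1^u\wedge\xi_2^u=\xi_1^u\circ_2\xi_1^u,$$
so the morphism is well defined. For an internal vertex $v$ of a colored tree $T$, let $k(v)$ be the position of the leftmost leaf which descends from $v$, and let $i(v)$ be its color. Put $w(T):=\sum_vk(v)$.

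Apply relation \eqref{eq:compatible} at any place in a tree. The two trees on the right hand side have a larger value of $w$ than those on the left. So, modulo trees with larger $w$, a tree is alternating in the colors along each left branch. By decreasing induction on $w$, the set ${\mathcal B}_{n+1}^m$ spans ${\mathcal C}_U(n+1)$.

Up to sign, the image of $T$ is
$$\bigwedge_v\Bigl(\sum_k\xi_k^{u_{i(v)}}\Bigr),$$
where $k$ runs over the leaves of the left subtree of $v$. For $T\in{\mathcal B}_{n+1}^m$, the vertices with a given value of $k(v)$ form a left branch, so they have distinct colors. Hence $\bigwedge_v\xi_{k(v)}^{u_{i(v)}}$ is non-zero, and it is the unique term for which the sum of the lower indices is minimal.

Let $r_k$ be the number of vertices with $k(v)=k$. Writing a tree in prefix notation shows that $T\mapsto(r_1,\dots,r_n)$ is a bijection from binary trees with $n+1$ leaves onto the sequences of non-negative integers of sum $n$ such that $r_1+\dots+r_k\geq k$ for all $k$. A coloring in ${\mathcal B}_{n+1}^m$ is a choice of $r_k$ distinct colors for each $k$. So, the minimal terms run exactly once over the monomial basis of ${\mathcal V}_U(n+1)$. By triangularity, the spanning set ${\mathcal B}_{n+1}^m$ is sent to a basis, which ends the proof.
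\end{proof}

Applying Theorem \ref{thm:FL}, we get the following result.

\begin{corollary}
The component of degree $n+1$ of the free ${\mathcal C}_U$-algebra on one generator $x$ is a cyclic $\mathfrak{gl}(U)\ot{\mathcal W}$-module, generated by $x\cdot_{u_0}(x\cdot_{u_0}(\cdots x))$. Its associated graded space is $(U^{\ot n}\ot DR_n)^{S_n}$.
\end{corollary}

\end{document}
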